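\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pialg}{\pi_1^{\mathrm{alg}}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Profinite flexibility of quasi-projective groups]{Profinite flexibility of quasi-projective groups: Grothendieck pairs and fibre products}
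\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an aspherical smooth affine variety $X$ with linear fundamental group, containing smooth surfaces $S_1,S_2,\dots$ whose inclusions induce isomorphisms on algebraic fundamental groups, although the groups $\pi_1(S_n)$ are pairwise incommensurable subgroups of infinite index in $\pi_1(X)$. Thus Grothendieck's problem on profinite completions has a negative answer for morphisms of smooth complex varieties, and the profinite genus among residually finite fundamental groups of such varieties can be infinite. The main tools are versions of the Rips construction and of the 1-2-3 theorem for algebraic varieties. The examples are not compact.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Unless another ground field is named, varieties in this paper are complex, connected and quasi-projective. The algebraic fundamental group $\pialg(X)$ of a variety $X$ is the profinite completion of its topological fundamental group $\pi_1(X)$. We are concerned with what is lost in passing to this completion.

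\begin{question}\label{q:main}
Among smooth varieties with residually finite fundamental group:
\begin{itemize}
\item Must a morphism that is an isomorphism on $\pialg$ be an isomorphism on $\pi_1$?
\item Does $\pialg(X)$ determine $\pi_1(X)$ up to finitely many possibilities?
\end{itemize}
\end{question}

The first question is Grothendieck's problem \cite{Gro} in the geometric setting from which it arose. Hughes, Llosa Isenrich, Py, Stover and Vidussi \cite{HLPSV} studied both questions for compact K\"ahler manifolds. They gave positive answers for products of surface groups and for some of their subgroups, and they left the second question open in general.

Since Serre's examples \cite{Ser} it has been known that $\pialg(X)$ need not determine $\pi_1(X)$. However, the conjugates of one variety under $\mathrm{Aut}(\C)$ have only finitely many topological types, and conjugation does not provide a morphism. More recently, Du, Hao and Zhu \cite{DHZ} showed that the profinite completion does not detect whether a group is K\"ahler, and Hu and Wu \cite{HW} found smooth projective surfaces with $\pi_1$ infinite and $\pialg$ trivial. The latter examples explain the hypothesis of residual finiteness.

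Our main result answers both parts of Question~\ref{q:main} in the negative, even for linear groups. Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index.

\begin{thmx}\label{thm:main}
There exist an aspherical smooth affine variety $X$ and smooth closed surfaces $S_1,S_2,\ldots\subset X$ with the following properties.
\begin{enumerate}
\item The group $\pi_1(X)$ embeds in a braid group. In particular, it is linear and residually finite.
\item Each map $\pialg(S_n)\to\pialg(X)$ is an isomorphism.
\item Each map $\pi_1(S_n)\to\pi_1(X)$ is injective, with image of infinite index.
\item No two of the groups $\pi_1(S_n)$ are commensurable.
\end{enumerate}
\end{thmx}

These groups are not K\"ahler, so Theorem~\ref{thm:main} does not settle the compact case of Question~\ref{q:main}, which is the case considered in \cite{HLPSV}. We return to this in Section~\ref{sec:compact}.

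\subsection*{Grothendieck pairs}

A \emph{Grothendieck pair} is a proper inclusion of finitely generated residually finite groups that induces an isomorphism of profinite completions. The first pairs were found by Platonov and Tavgen$'$ \cite{PT}, and the first finitely presented ones by Bridson and Grunewald \cite{BG}. Bridson \cite{Bri} later found a finitely presented group forming a pair with infinitely many non-isomorphic finitely presented subgroups. Every finitely presented group is the fundamental group of a singular variety \cite{Sim}, so smoothness is the issue in Question~\ref{q:main}. To our knowledge, Theorem~\ref{thm:main} gives the first Grothendieck pairs of fundamental groups of smooth varieties, and the first infinite family of residually finite groups of this kind with a common profinite completion.

Grothendieck proved that a homomorphism of finitely generated groups which is an isomorphism on profinite completions induces an equivalence between their categories of representations on finitely presented modules over any commutative ring \cite[Thm.~1.2]{Gro}. Theorem~\ref{thm:main} therefore has the following consequence.

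\begin{corollary}
Restriction from $X$ to $S_n$ is an equivalence between the categories of local systems of finitely presented modules over any commutative ring, and $X$ carries a complex local system with faithful monodromy. Nevertheless, the preimage of $S_n$ in the universal cover of $X$ has infinitely many components.
\end{corollary}

\subsection*{Fibrations}

The proof in \cite{BG} has three ingredients. The first is an infinite group $Q$ with no nontrivial finite quotients and $H_2(Q,\Z)=0$. The second is the Rips construction \cite{Rips}, in Wise's form \cite{Wise}, which maps a residually finite group $G$ onto $Q$ with finitely generated kernel. The third is the 1-2-3 theorem \cite{BBMS}, which shows that $G\times_QG$ is finitely presented. We follow the same plan, but each ingredient has to be replaced by a construction with smooth varieties.

\begin{defn}
A morphism of smooth varieties is a \emph{smooth fibration} if it is smooth and surjective and its general fibre is connected. It need not be proper or locally trivial.
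\end{defn}

The replacement for the Rips construction applies to every smooth variety.

\begin{thmx}\label{thm:rips}
For every smooth variety $Y$ there is a smooth fibration $p:U\to Y$ such that $U$ is affine and aspherical, and $\pi_1(U)$ is an iterated extension of finitely generated nonabelian free groups that embeds in a braid group. The map $p_*:\pi_1(U)\to\pi_1(Y)$ is surjective with finitely generated kernel.
\end{thmx}

Artin \cite{Art} showed that $Y$ has aspherical Zariski open subsets whose fundamental groups are iterated extensions of free groups. The kernel of the map from such a group to $\pi_1(Y)$ need not be finitely generated, because divisors have been deleted from $Y$. We let the open set move in a family and take $U$ to be the total space, so that no point of $Y$ is deleted.

The replacement for the 1-2-3 theorem is the following.

\begin{thmx}\label{thm:fibre}
Let $U\to Y$ and $V\to Y$ be smooth fibrations, and suppose that $\pi_2(Y)=0$. Then $U\times_YV$ is a smooth variety and the projections induce an isomorphism
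\[
\pi_1(U\times_YV)\cong\pi_1(U)\times_{\pi_1(Y)}\pi_1(V).
\]
\end{thmx}

This is immediate when one of the two maps is a fibre bundle, but the topology of the fibres in Theorem~\ref{thm:rips} can jump.

Finally, the base $Y$ comes from the construction of Hu and Wu \cite{HW}, which builds on work of Toledo \cite{Tol} and Eyssidieux. Their groups have infinite second homology. We carry out their construction in a higher dimension, where all classes of degree two are algebraic, and kill these classes with a torus bundle.

\subsection*{Outline}

Section~\ref{sec:prelim} contains background on groups and varieties. Theorems~\ref{thm:rips} and~\ref{thm:fibre} are proved in Sections~\ref{sec:rips} and~\ref{sec:fibre}. Section~\ref{sec:base} constructs the base, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:compact} discusses the compact case.

\section{Preliminaries}\label{sec:prelim}

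\subsection{Iterated extensions of free groups}

Say that a group $G$ has \emph{free length at most $\ell$} if there is a series
\[
1=G_0\trianglelefteq G_1\trianglelefteq\dots\trianglelefteq G_\ell=G
\]
in which each factor $G_j/G_{j-1}$ is trivial or nonabelian free, possibly of infinite rank. This property passes to normal subgroups and to subgroups of finite index. The bounds $\ell$ add under extensions.

\begin{lemma}\label{lem:polyfree}
Let $G$ have free length at most $\ell$.
\begin{enumerate}
\item At most $2^\ell$ subgroups of $G$ are centralisers of normal subgroups.
\item Every subgroup of finite index has trivial centraliser in $G$.
\item If the factors are finitely generated, then every group that maps onto $G$ with finite kernel is residually finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the support of a normal subgroup $N$ to be the set of $j$ with $N\cap G_j\not\subset G_{j-1}$. Two nontrivial normal subgroups of a nonabelian free group never commute, so commuting normal subgroups of $G$ have disjoint supports. Conversely, normal subgroups with disjoint supports intersect trivially, and hence commute. The centraliser of $N$ is therefore the largest normal subgroup whose support is disjoint from that of $N$. It depends only on the support of $N$, which proves (1). A normal subgroup of finite index has the same support as $G$, which proves (2).

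For (3), the preimage of $G_j$ is a split extension of a free group with kernel the preimage of $G_{j-1}$. By Malcev's theorem, a semidirect product $N\rtimes F$ of residually finite groups is residually finite when $N$ is finitely generated. The claim follows by induction on $j$.
\end{proof}

\subsection{Subgroups of direct products}

The next lemma is a form of the criterion of Platonov--Tavgen$'$ and Bridson--Grunewald; compare \cite{PT} and \cite[\S5]{BG}. We include the short proof.

\begin{lemma}\label{lem:PT}
Let $K\trianglelefteq G$ be finitely generated groups such that $G/K$ has no nontrivial finite quotients and $H_1(G/K,\Z)=H_2(G/K,\Z)=0$. Let $F$ be a group, and let $P\leq G\times F$ be a subgroup that maps onto $F$ with kernel $K\times1$. Then $\wh P\to\wh G\times\wh F$ is an isomorphism.
\end{lemma}

\begin{proof}
The map $\wh K\to\wh G$ is onto because $G/K$ has no nontrivial finite quotients. To see that it is injective, let $K_0$ be a characteristic subgroup of finite index in $K$. The centraliser of $K/K_0$ in $G/K_0$ has finite index, so it maps onto $G/K$. It is a central extension of $G/K$, which splits by the assumption on homology. A splitting gives a subgroup of finite index in $G$ that meets $K$ in $K_0$. Since $K$ is finitely generated, such $K_0$ are cofinal among its subgroups of finite index. Hence $\wh K\cong\wh G$.

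The exact sequence $\wh K\to\wh P\to\wh F\to1$ now maps to
\[
1\longrightarrow\wh G\longrightarrow\wh G\times\wh F\longrightarrow\wh F\longrightarrow1
\]
with isomorphisms at both ends, so the middle map is an isomorphism.
\end{proof}

\subsection{Fundamental groups of varieties}

We use the following special case of a lemma of Nori \cite[Lem.~1.5]{Nori}.

\begin{lemma}\label{lem:nori}
A smooth fibration $U\to Y$ is a topological fibre bundle over a dense Zariski open set $Y^\circ\subset Y$. For $y$ in any such set, the sequence
\[
\pi_1(U_y)\longrightarrow\pi_1(U)\longrightarrow\pi_1(Y)\longrightarrow1
\]
is exact. In particular, the kernel of $\pi_1(U)\to\pi_1(Y)$ is finitely generated.
\end{lemma}

We also use the Lefschetz theorem: the inclusion of a general hyperplane section in a smooth affine variety of dimension at least three induces an isomorphism on $\pi_1$ \cite[Part II, \S5.1]{GM}.

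\section{The Rips construction for varieties}\label{sec:rips}

This section proves Theorem~\ref{thm:rips}. To obtain linear groups we use Artin neighbourhoods of a special kind, built from punctured lines.

\subsection{Towers of punctured lines}

\begin{defn}
A \emph{tower} over an affine scheme $W_0$ is the last term of a sequence $W_0,W_1,\dots,W_n$ in which
\[
W_j=\{h_j\neq0\}\subset W_{j-1}\times\A^1
\]
for a monic polynomial $h_j\in\mathcal O(W_{j-1})[x]$ of degree at least two whose discriminant is invertible on $W_{j-1}$.
\end{defn}

The following argument is standard. For fibre-type arrangements it appears in \cite{CCP}.

\begin{lemma}\label{lem:tower}
A connected finite \'etale cover of a tower over $\C$ is affine and aspherical. Its fundamental group is an iterated extension of finitely generated nonabelian free groups, and it embeds in a braid group.
\end{lemma}

\begin{proof}
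These properties pass to finite covers, so it suffices to treat the tower. Let $\mathcal P_m$ be the space of monic polynomials of degree $m$ with distinct roots. It is aspherical, and its fundamental group is the braid group $\mathrm{Br}_m$. The space
\[
\mathcal E_m=\{(h,x)\in\mathcal P_m\times\C: h(x)\neq0\}
\]
is a finite cover of $\mathcal P_{m+1}$. It is also a fibre bundle over $\mathcal P_m$, whose fibre is a plane with $m$ punctures. The fundamental group of this fibre therefore injects into $\mathrm{Br}_{m+1}$.

If $m=\deg h_j$, then $W_j\to W_{j-1}$ is a pullback of this bundle. By induction, $W_j$ is aspherical and $\pi_1(W_j)\to\pi_1(W_{j-1})$ is onto, with kernel free of rank $m$. Moreover, $\pi_1(W_j)$ injects into $\pi_1(W_{j-1})\times\mathrm{Br}_{m+1}$. Finally, a finite product of braid groups embeds in a braid group.
\end{proof}

Braid groups are linear by the theorem of Bigelow and Krammer \cite{Big,Kra}.

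\subsection{Generic projections}

In this subsection $k$ is a field of characteristic zero. We make every choice generic over $k$, so that it is good for all $k$-points at once.

\begin{lemma}\label{lem:projection}
Let $H\subset\A^N_k$ be a closed subscheme of pure dimension $n$ that is either smooth or a reduced hypersurface. Let $\lambda:\A^N\to\A^n$ be the linear map whose coefficients are independent indeterminates, and let $k'$ be the field they generate over $k$. Then $\lambda:H_{k'}\to\A^n_{k'}$ is finite and flat. Its discriminant $\delta\in k'[x_1,\dots,x_n]$ satisfies $\delta(\lambda(y))\neq0$ for every $y\in\A^N(k)$ that is not a singular point of $H$.
\end{lemma}

\begin{proof}
The closures of $\ker\lambda$ and $H$ do not meet at infinity, so the map is finite. It is flat because $H$ is Cohen--Macaulay. Its discriminant vanishes precisely at the points over which the fibre is not \'etale.

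Fix $y$. The space $y+\ker\lambda$ is generic over $k$ among the affine subspaces of codimension $n$ through $y$. The hyperplanes through $y$ have no other base point. By Bertini's theorem, $y+\ker\lambda$ thus misses the singular locus of $H$ and is transverse to $H$ away from $y$. If $y\in H$, it is also transverse at $y$, since $\ker\lambda$ is complementary to $T_yH$. Hence the fibre over $\lambda(y)$ is \'etale.
\end{proof}

\begin{prop}\label{prop:generic}
Let $\delta\in k[x_1,\dots,x_n]$ be nonzero. There are a finitely generated purely transcendental extension $k'/k$ and an open subset $W$ of $\{\delta\neq0\}\subset\A^n_{k'}$ such that $W$ is isomorphic to a tower over $k'$ and contains every $k$-point of $\{\delta\neq0\}$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Adjoin indeterminates $a,b$ to $k$, and let $H$ be the reduced hypersurface defined by $\delta\cdot(x_1-a)(x_1-b)$. It has degree at least two and contains no $k$-point of $\{\delta\neq0\}$.

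Apply Lemma~\ref{lem:projection} to $H$ over $k(a,b)$. We obtain a field $k_1$ and a projection $\lambda:\A^n\to\A^{n-1}$. Complete $\lambda$ to a system of linear coordinates with last coordinate $x$. After scaling, the equation of $H$ is monic in $x$ of degree $\deg H$. Its discriminant $\delta'$ is nonzero at $\lambda(y)$ for every $k$-point $y$ of $\{\delta\neq0\}$.

By induction there is a tower $W'\subset\{\delta'\neq0\}$, defined over an extension $k'/k_1$, that contains all $k_1$-points of $\{\delta'\ne0\}$. In particular, it contains the points $\lambda(y)$. Take $W=\lambda^{-1}(W')\smallsetminus H$.
\end{proof}

The same induction, with general complex numbers in place of the indeterminates, shows that every nonempty Zariski open subset of $\A^n_\C$ contains an open subset that is a tower over $\C$.

\begin{proof}[Proof of Theorem~\ref{thm:rips}]
By Jouanolou's lemma \cite[Lem.~1.5]{Jou}, there is a Zariski locally trivial bundle of affine spaces $Y'\to Y$ with $Y'$ affine. Embed $Y'$ as a closed subvariety of $\A^N$, and put $n=\dim Y'$. Lemma~\ref{lem:projection} gives a finite map $\lambda:Y'_{k}\to\A^n_{k}$ over a purely transcendental extension $k$ of $\C$. Apply Proposition~\ref{prop:generic} to its discriminant. We obtain a field $k'=\C(t_1,\dots,t_m)$ and a tower $W\subset\A^n_{k'}$ such that the open set
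\[
\lambda^{-1}(W)\subset Y'_{k'}
\]
is finite \'etale over $W$ and contains every point of $Y'(\C)$.

These data spread out over a nonempty affine open set $T\subset\A^m_\C$. Thus there are a tower $W_T$ over $T$ and an open set $U\subset Y'\times T$, finite \'etale over $W_T$, whose generic fibre over $T$ is $\lambda^{-1}(W)$. Shrink $T$ so that it is itself a tower over $\C$. Then $W_T$ is a tower over $\C$, and Lemma~\ref{lem:tower} applies to $U$.

For $y\in Y'(\C)$, the set $U\cap(\{y\}\times T)$ contains the generic point of $\{y\}\times T$, so it is nonempty. The smooth morphism $p:U\to Y$ is therefore surjective. Its fibres are open subsets of the product of $T$ with an affine space, so they are connected. The last assertion of the theorem is Lemma~\ref{lem:nori}.
\end{proof}

\section{Fundamental groups of fibre products}\label{sec:fibre}

This section proves Theorem~\ref{thm:fibre}. Nori's lemma shows that the comparison map is onto with abelian kernel. That kernel can then be computed as a homology group.

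\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
Write $p:U\to Y$ and $q:V\to Y$ for the two maps, and put $Z=U\times_YV$. Choose a dense Zariski open set $Y^\circ$ over which $p$ and $q$ are fibre bundles. The map $Z\to Y$ is smooth, hence open, and its fibres over $Y^\circ$ are connected. It follows that $Z$ is smooth and connected, and that its maps to $U$, $V$ and $Y$ are smooth fibrations.

Choose a base point $(u,v)$ over $y\in Y^\circ$. Let $N_U$ and $N_V$ be the images in $\pi_1(Z)$ of $\pi_1(U_y\times\{v\})$ and $\pi_1(\{u\}\times V_y)$. These subgroups commute, since $U_y\times V_y\subset Z$. By Lemma~\ref{lem:nori}, the homomorphism
\[
\pi_1(Z)\longrightarrow\pi_1(U)\times_{\pi_1(Y)}\pi_1(V)
\]
maps $N_UN_V$ onto $\ker p_*\times\ker q_*$. Since $\pi_1(Z)$ maps onto $\pi_1(Y)$, this homomorphism is surjective. The same lemma identifies $N_U$ and $N_V$ with the kernels of the maps from $\pi_1(Z)$ to $\pi_1(V)$ and $\pi_1(U)$, respectively. The kernel of the displayed homomorphism is thus $N_U\cap N_V$, which is abelian.

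Lift $p$ and $q$ to maps $\tilde p:\wt U\to\wt Y$ and $\tilde q:\wt V\to\wt Y$ of universal covers. The space $Z'=\wt U\times_{\wt Y}\wt V$ is a union of components of the preimage of $Z$ in $\wt U\times\wt V$. Each component has fundamental group $N_U\cap N_V$, so it remains to prove that $H_1(Z',\Z)=0$. Let $\Omega\subset\wt Y$ be the preimage of $Y^\circ$. By Lemma~\ref{lem:nori}, the submersions $\tilde p$ and $\tilde q$ are surjective and have connected fibres over $\Omega$.

We work in the derived category of sheaves of abelian groups on $\wt Y$; see \cite[Ch.~II, III]{KS}. Let $n=\dim Y$, and let $a,b$ be the relative dimensions of $p,q$. Set
\[
\mathcal F=R\tilde p_!\Z[2a],\qquad \mathcal G=R\tilde q_!\Z[2b],\qquad h_i(-)=H_c^{2n-i}(\wt Y,-).
\]
Poincar\'e duality and the K\"unneth formula for direct images with proper support give
\[
h_i(\Z)=H_i(\wt Y),\quad h_i(\mathcal F)=H_i(\wt U),\quad h_i(\mathcal G)=H_i(\wt V),\quad h_i(\mathcal F\otimes\mathcal G)=H_i(Z'),
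\]
where homology is integral and tensor products are derived.

The stalk of $\mathcal H^{-i}(\mathcal F)$ at a point is the $i$th homology group of the fibre of $\tilde p$ over it. The trace map $\mathcal F\to\Z$ induces the augmentation on $H_0$. Complete the two trace maps to distinguished triangles
\[
\mathcal I\to\mathcal F\to\Z,\qquad \mathcal J\to\mathcal G\to\Z.
\]
Since all fibres are nonempty, $\mathcal I$ and $\mathcal J$ lie in degrees $\leq0$. Over $\Omega$ the fibres are connected, so there they lie in degrees $\leq-1$. Hence $\mathcal I\otimes\mathcal J$ lies in degrees $\leq0$, and its cohomology sheaves $\mathcal H^0$ and $\mathcal H^{-1}$ are supported on $\wt Y\smallsetminus\Omega$. This closed analytic set has real dimension at most $2n-2$. The only terms of the hypercohomology spectral sequence that can contribute to $h_1(\mathcal I\otimes\mathcal J)$ are $H_c^{2n-1}(\wt Y,\mathcal H^0)$ and $H_c^{2n}(\wt Y,\mathcal H^{-1})$. Both vanish, so $h_1(\mathcal I\otimes\mathcal J)=0$.

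The triangles give exact sequences
\begin{gather*}
H_2(\wt Y)\to h_1(\mathcal I)\to H_1(\wt U),\\
h_1(\mathcal I\otimes\mathcal J)\to h_1(\mathcal I\otimes\mathcal G)\to h_1(\mathcal I),\\
h_1(\mathcal I\otimes\mathcal G)\to H_1(Z')\to H_1(\wt V).
\end{gather*}
We have $H_2(\wt Y)=\pi_2(Y)=0$ and $H_1(\wt U)=H_1(\wt V)=0$. The three middle terms therefore vanish in turn.
\end{proof}

\section{An aspherical base with no finite covers}\label{sec:base}

The purpose of this section is to prove the following.

\begin{prop}\label{prop:base}
There is an aspherical smooth variety $Y$, with an action of an algebraic torus $\T$ of dimension $\rho\geq2$, such that $Q=\pi_1(Y)$ has the following properties.
\begin{enumerate}
\item The group $Q$ has no nontrivial finite quotients, and $H_2(Q,\Z)$ is finite.
\item The orbit map embeds $\Lambda=\pi_1(\T)$ as a central subgroup of $Q$.
\item There are subtori $\T_1,\T_2,\dots$ of codimension one such that, with $\Lambda_n=\pi_1(\T_n)$, the groups $Q/\Lambda_n$ are pairwise non-isomorphic and have no nontrivial finite normal subgroups.
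\end{enumerate}
\end{prop}

Sections~\ref{ss:reflection} and~\ref{ss:odd} follow Hu and Wu \cite{HW}, to whom the idea of replacing the weight two of a reflection by an odd weight is due. They work in dimension four. We work in dimension eight, to exclude holomorphic two-forms, and so we give the argument. Taking the weight large shortens the verification of the curvature condition.

\subsection{A lattice generated by reflections}\label{ss:reflection}

Let $k=\Q(\sqrt2)$, and consider the quadratic form
\[
\sqrt2\,(x_1^2+x_2^2)-x_3^2-\dots-x_{10}^2
\]
with bilinear form $(\cdot,\cdot)$. Its Galois conjugate is definite. Let $\D$ be one of the two components of
\[
\{[\xi]\in\mathbb P(\C^{10}):(\xi,\xi)=0,\ (\xi,\bar\xi)>0\}.
\]
This is a Hermitian symmetric domain of dimension eight. Its points correspond to oriented positive planes in $\R^{10}$. Let $\Gamma(3)$ be the group of isometries of $\Z[\sqrt2]^{10}$ that preserve $\D$ and are congruent to the identity modulo $3$. It is a torsion-free cocompact lattice in $\mathrm{SO}^\circ(2,8)$, normalised by the reflection $r$ in the last coordinate.

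Point stabilisers in $\Gamma(3)\rtimes\langle r\rangle$ have order at most two. If $\sigma$ is an involution in this group, then $(1-\sigma)/2$ is an idempotent whose reduction modulo $3$ has rank one. Thus $\sigma$ is the reflection in a vector $v\in k^{10}$. This vector is negative, because $\sigma$ preserves $\D$. The fixed set of $\sigma$ is the \emph{mirror} $\D_v=\D\cap\mathbb P(v^\perp)$, and distinct mirrors are disjoint.

Let $\Gamma$ be the subgroup generated by these reflections. The normal subgroup $\Gamma\cap\Gamma(3)$ of $\Gamma(3)$ contains all commutators $[\gamma,r]$ with $\gamma\in\Gamma(3)$, so it is nontrivial by Borel density, and hence infinite. By Margulis's theorem \cite{Mar}, an infinite normal subgroup of a lattice in $\mathrm{SO}^\circ(2,8)$ has finite index. Therefore
\[
M=(\Gamma\cap\Gamma(3))\backslash\D\qquad\text{and}\qquad B=\Gamma\backslash\D
\]
are smooth projective varieties, and $M\to B$ is a double cover branched along the smooth divisor $D$ which is the image of the mirrors.

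Put $\Pi=\pi_1(B\smallsetminus D)$. The natural surjection $\Pi\to\Gamma$ takes the meridians of $D$ onto the reflections. Its kernel is the fundamental group of the complement of the mirrors in $\D$, which is generated by squares of meridians of $D$. Hence $\Pi$ is generated by meridians, and $B$ is simply connected.

\begin{lemma}\label{lem:H2}
The space $H^2(B,\Q)$ is spanned by classes of line bundles and has dimension $\rho\geq2$.
\end{lemma}

\begin{proof}
By Matsushima's formula and the classification of Vogan and Zuckerman \cite{VZ}, a compact quotient of the symmetric domain of $\mathrm{SO}^\circ(2,m)$ has no nonzero holomorphic $j$-forms for $0<j<m/2$. Thus $H^{2,0}(B)\subset H^{2,0}(M)=0$, and the Lefschetz theorem on $(1,1)$-classes gives the first claim. The normal bundle of a mirror is dual to the tautological line bundle, which is ample on $M$. So the effective divisor $D$ has negative degree on curves contained in $D$, and its class is not proportional to an ample class.
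\end{proof}

The arithmetic input is Raghunathan's theorem \cite{Rag}, which extends a theorem of Deligne \cite{Del} to cocompact lattices. We use it as Toledo does in \cite[\S3]{Tol}.

\begin{thm}[Raghunathan]\label{thm:rag}
Let $f$ be a quadratic form over $k$ that has signature $(2,7)$ at one real place and is definite at the other. Let $\Delta<\Spin(2,7)$ be an arithmetic subgroup of $\Spin(f)$, and let $\wt\Delta$ be its preimage in the universal cover of $\Spin(2,7)$. If $\zeta$ generates $\pi_1(\Spin(2,7))\cong\Z$, then $\zeta^8$ lies in every subgroup of finite index in $\wt\Delta$.
\end{thm}

\begin{corollary}\label{cor:meridian}
Every meridian $\mu$ of $D$ satisfies $\mu^{16}=1$ in every finite quotient of $\Pi$.
\end{corollary}

\begin{proof}
Let $\D_v$ be a mirror over the component of $D$ in question, and let $f$ be the form on $v^\perp$. Choose an arithmetic subgroup $\Delta$ of $\Spin(f)$ whose action on $k^{10}$, fixing $v$, is by elements of $\Gamma$. The orbit under $\Spin(2,7)$ of a point near $\D_v$, but not on it, is the boundary of a thin tube around $\D_v$. It misses all mirrors, so we get a map $\Delta\backslash\Spin(2,7)\to B\smallsetminus D$ and a homomorphism $\wt\Delta\to\Pi$.

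The boundary of the tube is $\mathrm{SO}^\circ(2,7)/\mathrm{SO}(7)$. Up to sign, $\zeta$ is the element $(1,1)$ of $\pi_1(\mathrm{SO}(2)\times\mathrm{SO}(7))=\Z\oplus\Z/2$, so it maps to a meridian of $\D_v$. Its image in $\Pi$ is thus conjugate to $\mu^{\pm2}$, and Theorem~\ref{thm:rag} applies.
\end{proof}

\subsection{An odd weight}\label{ss:odd}

Fix an odd integer $d>60$. Let $\mathcal B$ be the orbifold with underlying space $B$ and weight $d$ along $D$. Its fundamental group $Q_0$ is the quotient of $\Pi$ by the $d$th powers of the meridians.

We need three facts from metric geometry.
\begin{enumerate}
\item[(a)] A cyclic cover of a Hadamard manifold, branched along a closed convex submanifold of real codimension two, is $\mathrm{CAT}(0)$ in the pulled back length metric. This is due to Gromov; see \cite[Thm.~2.1]{All}.
\item[(b)] A complete metric space is $\mathrm{CAT}(0)$ if and only if for all $x,y$ there is a point $m$ with $|zm|^2\leq\frac12|zx|^2+\frac12|zy|^2-\frac14|xy|^2$ for all $z$. The point $m$ is then the midpoint \cite[Prop.~I.5.1]{Bal}.
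\item[(c)] A compact orbifold whose charts carry compatible, locally $\mathrm{CAT}(0)$ length metrics is developable, and its universal cover is complete and $\mathrm{CAT}(0)$ \cite[III.$\mathcal G$.2.15]{BH}.
\end{enumerate}

\begin{lemma}\label{lem:cat}
The universal cover of $\mathcal B$ is a complex manifold $\wt{\mathcal B}$ with a $Q_0$-invariant complete $\mathrm{CAT}(0)$ metric.
\end{lemma}

\begin{proof}
Give each chart the length metric pulled back from the locally symmetric metric on $B\smallsetminus D$. By (c), it suffices to check the curvature condition near $D$.

Let $\sigma$ be a reflection with mirror $\D_v$, and choose a positive real vector $e$ orthogonal to $v$. No positive plane is orthogonal to $e$, so
\[
u([\xi])=(\xi,v)/(\xi,e)
\]
is a holomorphic function on $\D$. Its divisor is $\D_v$, and $u\circ\sigma=-u$.

We claim that the argument of $u$ changes by less than $20\pi$ along any geodesic segment missing $\D_v$. Such a segment has the form $[\xi(t)]$ with $\xi(t)=\exp(tA)\xi_0$, where $A$ is diagonalisable over $\R$. Each of $(\xi(t),v)$ and $(\xi(t),e)$ is thus a nowhere vanishing complex linear combination of at most ten real exponentials. Its imaginary part either vanishes identically or has at most nine zeros. So its argument changes by less than $10\pi$, and the claim follows.

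By (a), the space $E=\{(x,w)\in\D\times\C:w^d=u(x)\}$ is $\mathrm{CAT}(0)$. Since $d$ is odd, it has the isometric involution $\tau(x,w)=(\sigma x,-w)$, with fixed set $\{w=0\}$. The quotient $E/\tau$ is the cyclic cover of degree $d$ of $\D/\sigma$ branched along the mirror. It provides the charts of $\mathcal B$ near $D$, and we show that it is $\mathrm{CAT}(0)$ using (b).

Given $\bar x,\bar y\in E/\tau$, choose lifts $x,y$ at the same distance, and let $\bar m$ be the image of their midpoint. Given $\bar z$, extend $[x,y]$ to a broken geodesic $[x,y]\cup[y,z]\cup[z,x']$, where $z$ lifts $\bar z$, $x'\in\{x,\tau x\}$, and each side realises the corresponding distance in $E/\tau$.

Suppose that $x'\neq x$. If the path missed $\{w=0\}$, then the argument of $u=w^d$ would change along it by at least $d\pi>60\pi$. This contradicts the claim, since the three sides would project to geodesic segments in $\D\smallsetminus\D_v$. So the path meets $\{w=0\}$. Applying $\tau$ to the part after an intersection point closes the path, without changing its image in $E/\tau$ or the lengths of its sides. The sides are still geodesics, because their lengths are distances in the quotient.

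In either case we have a geodesic triangle in $E$ with the required side lengths, and the midpoint of its first side lies over $\bar m$. The inequality in (b) holds for this triangle. It descends to $E/\tau$ because the projection is $1$-Lipschitz.
\end{proof}

The group $Q_0$ thus acts properly on the contractible manifold $\wt{\mathcal B}$ with quotient $B$. Consequently
\begin{equation}\label{eq:cohom}
H^*(Q_0,\Q)\cong H^*(B,\Q).
\end{equation}

\begin{lemma}\label{lem:Q0}
The group $Q_0$ has no nontrivial finite quotients, no nontrivial finite normal subgroups, and trivial centre.
\end{lemma}

\begin{proof}
The meridians generate $Q_0$, and they die in every finite quotient by Corollary~\ref{cor:meridian}, since $d$ is odd.

The fixed set in $\wt{\mathcal B}$ of a nontrivial finite normal subgroup would be a nonempty convex $Q_0$-invariant submanifold lying over $D$. Then $Q_0$ would act properly on a contractible manifold of real dimension at most $14$. This contradicts $H^{16}(Q_0,\Q)\neq0$.

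A nontrivial central element would therefore have infinite order. By \cite[II.6.12]{BH}, it would generate a direct factor of a subgroup of finite index in $Q_0$. This is impossible by the first claim.
\end{proof}

\subsection{The torus bundle}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
By Lemma~\ref{lem:H2}, we can choose line bundles $L_1=\mathcal O(D),L_2,\dots,L_\rho$ whose classes form a basis of $H^2(B,\Q)$. Let $T\to B$ be the fibre product of the bundles $L_i^{-1}$ with their zero sections removed. The section defining $D$ gives a function $f$ on $T$, linear in the first fibre coordinate. The variety
\[
Y_0=\{(x,w)\in T\times\C:w^d=f(x)\}
\]
is smooth, and $\T_0=(\C^*)^\rho$ acts on it by
\[
t\cdot(x_1,\dots,x_\rho,w)=(t_1^dx_1,t_2x_2,\dots,t_\rho x_\rho,t_1w).
\]
In a local trivialisation near $D$, the slice $x_1=\dots=x_\rho=1$ with its residual action of $\Z/d$ is a chart of $\mathcal B$. Away from $D$, the action is simply transitive on fibres. Thus $Y_0$ is a principal $\T_0$-bundle over $\mathcal B$. Up to sign, its rational Chern classes are $c_1(L_1)/d,c_1(L_2),\dots,c_1(L_\rho)$.

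The pullback of this bundle to $\wt{\mathcal B}$ is homotopy equivalent to $\T_0$, and it covers $Y_0$ with group $Q_0$. Hence $Y_0$ is aspherical and there is a central extension
\[
1\longrightarrow\Z^\rho\longrightarrow\pi_1(Y_0)\longrightarrow Q_0\longrightarrow1.
\]
By \eqref{eq:cohom}, its transgression $\partial:H^1(\Z^\rho,\Q)\to H^2(Q_0,\Q)$ is an isomorphism and $H^1(Q_0,\Q)=0$. So $\pi_1(Y_0)$ has finite abelianisation. Let $Q$ be its commutator subgroup, and let $Y\to Y_0$ be the corresponding finite cover. By Lemma~\ref{lem:Q0}, the subgroup $\Z^\rho$ maps onto every finite quotient of $\pi_1(Y_0)$, so all these quotients are abelian. It follows that $Q$ has no proper subgroup of finite index.

The group $Q$ is a central extension of $Q_0$ with kernel $\Lambda=Q\cap\Z^\rho$, and it has the same rational transgression $\partial$. In its rational Hochschild--Serre spectral sequence, $E_3^{2,0}=E_2^{1,1}=0$. The differential
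\[
\alpha\wedge\beta\longmapsto\partial\alpha\otimes\beta-\partial\beta\otimes\alpha
\]
is injective on $E_2^{0,2}$, so $H^2(Q,\Q)=0$. As $Q$ is finitely presented, this proves (1). For (2), let $\T$ be the finite cover of $\T_0$ with fundamental group $\Lambda$. The action of $\T$ lifts to $Y$.

For (3), consider the lattice of integral classes in $H^2(Q_0,\Q)$. The polynomial $c\mapsto c^8\in H^{16}(Q_0,\Q)\cong\Q$ is nonzero, since $B$ is projective. As $\rho\geq2$, there are primitive classes $c_1,c_2,\dots$ for which the numbers $|c_n^8|$ are distinct. Every automorphism of $Q_0$ preserves the infinite cyclic group generated by the eightfold products of integral classes. It therefore acts by $\pm1$ on $H^{16}(Q_0,\Q)$, and it cannot take $c_n$ to $\pm c_m$ when $n\neq m$.

Let $\Lambda_n<\Lambda$ be the kernel of $\partial^{-1}(c_n)$, and let $\T_n$ be the corresponding subtorus. Then $Q/\Lambda_n$ is a central extension of $Q_0$ with kernel $\Z$. By Lemma~\ref{lem:Q0}, it has no nontrivial finite normal subgroups and this kernel is its centre. The kernel of $H^2(Q_0,\Q)\to H^2(Q/\Lambda_n,\Q)$ is $\Q c_n$. An isomorphism $Q/\Lambda_n\cong Q/\Lambda_m$ thus induces an automorphism of $Q_0$ matching $c_n$ with $\pm c_m$, which forces $n=m$.
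\end{proof}

\section{Grothendieck pairs and infinite genus}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. Throughout this section, $Y$, $Q$, $\T_n$ and $\Lambda_n$ are as in Proposition~\ref{prop:base}. Let $p:U\to Y$ be given by Theorem~\ref{thm:rips}, and put $G=\pi_1(U)$.

\subsection{Lifting to the universal central extension}

The group $Q$ is perfect, so it has a universal central extension $\wt Q$, with finite kernel $A=H_2(Q,\Z)$. We have $H_1(\wt Q,\Z)=H_2(\wt Q,\Z)=0$. Every finite quotient of $\wt Q$ is an image of $A$, hence abelian, and hence trivial.

If $z\in\wt Q$ lies over $\Lambda$, then $x\mapsto[x,z]$ is a homomorphism $\wt Q\to A$. It must be trivial, so the preimage of $\Lambda$ is central in $\wt Q$. We can therefore lift each free abelian group $\Lambda_n$ isomorphically to a central subgroup of $\wt Q$, which we also denote by $\Lambda_n$.

By Lemma~\ref{lem:polyfree}(3), the group $G\times_Q\wt Q$ is residually finite. It thus has a subgroup of finite index that meets $A$ trivially. In other words, $p_*$ lifts to $\wt Q$ on a subgroup $G'$ of finite index in $G$. Since $G'$ maps onto $Q$, Lemma~\ref{lem:nori} shows that the general fibre of $p$ has connected preimage in the corresponding cover of $U$. Replacing $U$ by this cover preserves all conclusions of Theorem~\ref{thm:rips}. We may therefore assume that $p_*$ lifts to a homomorphism
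\[
\phi:G\longrightarrow\wt Q.
\]
Its image has finite index, so $\phi$ is onto. Its kernel $K$ has finite index in $\ker p_*$, so $K$ is finitely generated.

\subsection{The surfaces}

Define
\[
q_n:U\times\T_n\longrightarrow Y,\qquad q_n(u,t)=t\cdot p(u).
\]
This morphism is smooth and surjective. Its fibre over $y$ is the base change of $p$ along the map $\T_n\to Y$, $t\mapsto t^{-1}\cdot y$. For general $y$, that base change is smooth over $\T_n$ with connected general fibre, so it is connected. Hence $q_n$ is a smooth fibration.

Since $Y$ is aspherical, Theorem~\ref{thm:fibre} applies to the smooth affine variety
\[
Z_n=\{(u,u',t)\in U\times U\times\T_n:p(u)=t\cdot p(u')\}.
\]
It identifies $\pi_1(Z_n)$ with the group of $(g,g',z)\in G\times G\times\Lambda_n$ such that $p_*(g)=p_*(g')z$. The formula $(g,g',z)\mapsto\phi(g)^{-1}\phi(g')z$ defines a homomorphism from this group to the finite group $A$. Its kernel is
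\[
P_n=\{(g,g',z)\in G\times G\times\Lambda_n:\phi(g)=\phi(g')z\}.
\]
Take the finite cover of $Z_n$ with fundamental group $P_n$, and cut it by general hyperplanes down to a smooth affine surface $S_n$. By the Lefschetz theorem, $\pi_1(S_n)=P_n$.

Identify each $\T_n$ with $(\C^*)^{\rho-1}$, and set
\[
X=U\times U\times(\C^*)^{\rho-1}\times\C^5.
\]
Every smooth affine surface has a closed embedding in $\C^5$. Together with the map $S_n\to Z_n$, this gives a closed embedding $S_n\to X$. On fundamental groups it induces the inclusion
\[
P_n\leq G\times G\times\Z^{\rho-1}=\pi_1(X).
\]

The variety $X$ is smooth, affine and aspherical, and $\pi_1(X)$ embeds in a braid group because $G$ does. This proves (1). The group $P_n$ maps onto the product of the last two factors with kernel $K$, so Lemma~\ref{lem:PT} proves (2). Since $K$ has infinite index in $G$, we also obtain (3).

\subsection{Commensurability classes}

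Let $G$ have free length at most $\ell$. Part (4) of Theorem~\ref{thm:main} follows from the next proposition, after passing to a subsequence of the $S_n$.

\begin{prop}
A commensurability class contains $P_n$ for at most $4^\ell$ values of $n$.
\end{prop}

\begin{proof}
Put $K_n=\phi^{-1}(\Lambda_n)$. Forgetting the last coordinate identifies $P_n$ with the fibre product
\[
G\times_{\wt Q/\Lambda_n}G\leq G\times G.
\]
This group maps onto $G$ with kernel $K_n\trianglelefteq G$, so it has free length at most $2\ell$.

We first claim that every subgroup $K'$ of finite index in $K_n$ has trivial centraliser in $G$. The subgroup $K_n$ is dense in the profinite topology of $G$, so the closure of $K'$ has finite index in $G$. Centralisers are closed because $G$ is residually finite. An element centralising $K'$ therefore centralises a subgroup of finite index in $G$, and it is trivial by Lemma~\ref{lem:polyfree}(2).

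Now let $H$ be a subgroup of finite index in $P_n$, and set
\[
N=H\cap(K_n\times1),\qquad N'=H\cap(1\times K_n).
\]
By the claim, each of these normal subgroups is the centraliser of the other in $H$. The subgroup $NN'$ has finite index in $K_n\times K_n$, and $H$ maps onto $\wt Q/\Lambda_n$. Hence $H/NN'$ maps onto $Q/\Lambda_n$ with finite kernel. By Proposition~\ref{prop:base}(3), this kernel is the largest finite normal subgroup of $H/NN'$, and the quotient by it determines $n$. Thus the abstract pair $(H,N)$ determines $n$.

Finally, suppose that $P_{n_1},\dots,P_{n_m}$ are commensurable, with the $n_i$ distinct. Some group $H$ embeds with finite index in each of them. These $m$ embeddings give $m$ distinct subgroups $N\leq H$, each of which is the centraliser of a normal subgroup. Since $H$ has free length at most $2\ell$, Lemma~\ref{lem:polyfree}(1) gives $m\leq4^\ell$.
\end{proof}

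This completes the proof of Theorem~\ref{thm:main}.

\section{The compact case}\label{sec:compact}

Each of the groups $\pi_1(X)$ and $\pi_1(S_n)$ maps onto a nonabelian free group with finitely generated kernel. A K\"ahler group cannot map onto a group with infinitely many ends in this way \cite{ABR}. So none of these groups is the fundamental group of a compact K\"ahler manifold, and the question in \cite{HLPSV} of whether a residually finite K\"ahler group can have infinite genus among such groups is not answered here.

Theorem~\ref{thm:main} does show that a proof of finiteness, or of Grothendieck rigidity, for all residually finite K\"ahler groups would have to use compactness in an essential way. In the other direction, the main obstacle to compact examples of the present kind is that we have no compact version of Theorem~\ref{thm:rips}. The following would be a first step.

\begin{question}
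Is there a residually finite K\"ahler group $G$ with a finitely generated normal subgroup $K$ such that $G/K$ is infinite and has no nontrivial finite quotients?
\end{question}

\begin{thebibliography}{HLPSV25}

\bibitem[All00]{All} D.~Allcock, \emph{Asphericity of moduli spaces via curvature}, J. Differential Geom. \textbf{55} (2000), 441--451.

\bibitem[ABR92]{ABR} D.~Arapura, P.~Bressler and M.~Ramachandran, \emph{On the fundamental group of a compact K\"ahler manifold}, Duke Math. J. \textbf{68} (1992), 477--488.

\bibitem[Art73]{Art} M.~Artin, \emph{Comparaison avec la cohomologie classique: cas d'un pr\'esch\'ema lisse}, SGA~4, Expos\'e~XI, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Bal95]{Bal} W.~Ballmann, \emph{Lectures on spaces of nonpositive curvature}, Birkh\"auser, 1995.

\bibitem[BBMS00]{BBMS} G.~Baumslag, M.~R. Bridson, C.~F. Miller III and H.~Short, \emph{Fibre products, non-positive curvature, and decision problems}, Comment. Math. Helv. \textbf{75} (2000), 457--477.

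\bibitem[Big01]{Big} S.~Bigelow, \emph{Braid groups are linear}, J. Amer. Math. Soc. \textbf{14} (2001), 471--486.

\bibitem[Bri16]{Bri} M.~R. Bridson, \emph{The strong profinite genus of a finitely presented group can be infinite}, J. Eur. Math. Soc. \textbf{18} (2016), 1909--1918.

\bibitem[BG04]{BG} M.~R. Bridson and F.~J. Grunewald, \emph{Grothendieck's problems concerning profinite completions and representations of groups}, Ann. of Math. \textbf{160} (2004), 359--373.

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CCP07]{CCP} D.~C. Cohen, F.~R. Cohen and S.~Prassidis, \emph{Centralizers of Lie algebras associated to descending central series of certain poly-free groups}, J. Lie Theory \textbf{17} (2007), 379--397.

\bibitem[Del78]{Del} P.~Deligne, \emph{Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{287} (1978), 203--208.

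\bibitem[DHZ26]{DHZ} Y.~Du, F.~Hao and K.~Zhu, \emph{Profinite non-rigidity of arithmetic lattices and the K\"ahler property}, arXiv:2609.31523.

\bibitem[GM88]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Gro70]{Gro} A.~Grothendieck, \emph{Repr\'esentations lin\'eaires et compactification profinie des groupes discrets}, Manuscripta Math. \textbf{2} (1970), 375--396.

\bibitem[HW26]{HW} W.~Hu and P.~Wu, \emph{Projective surfaces with infinite fundamental group and trivial profinite completion}, arXiv:2611.17847.

\bibitem[HLPSV25]{HLPSV} S.~Hughes, C.~Llosa Isenrich, P.~Py, M.~Stover and S.~Vidussi, \emph{Profinite rigidity of K\"ahler groups: Riemann surfaces and subdirect products}, arXiv preprint, 2025.

\bibitem[Jou73]{Jou} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. 341, Springer, 1973, 293--316.

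\bibitem[KS90]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Kra02]{Kra} D.~Krammer, \emph{Braid groups are linear}, Ann. of Math. \textbf{155} (2002), 131--156.

\bibitem[Mar91]{Mar} G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Nor83]{Nori} M.~V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 305--344.

\bibitem[PT86]{PT} V.~P. Platonov and O.~I. Tavgen$'$, \emph{On Grothendieck's problem on profinite completions of groups}, Soviet Math. Dokl. \textbf{33} (1986), 822--825.

\bibitem[Rag84]{Rag} M.~S. Raghunathan, \emph{Torsion in cocompact lattices in coverings of $\Spin(2,n)$}, Math. Ann. \textbf{266} (1984), 403--419; corrigendum, \textbf{303} (1995), 575--578.

\bibitem[Rip82]{Rips} E.~Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. \textbf{14} (1982), 45--47.

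\bibitem[Ser64]{Ser} J.-P. Serre, \emph{Exemples de vari\'et\'es projectives conjugu\'ees non hom\'eomorphes}, C. R. Acad. Sci. Paris \textbf{258} (1964), 4194--4196.

\bibitem[Sim11]{Sim} C.~Simpson, \emph{Local systems on proper algebraic $V$-manifolds}, Pure Appl. Math. Q. \textbf{7} (2011), 1675--1759.

\bibitem[Tol93]{Tol} D.~Toledo, \emph{Projective varieties with non-residually finite fundamental group}, Publ. Math. IH\'ES \textbf{77} (1993), 103--119.

\bibitem[VZ84]{VZ} D.~A. Vogan and G.~J. Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. \textbf{53} (1984), 51--90.

\bibitem[Wis03]{Wise} D.~T. Wise, \emph{A residually finite version of Rips's construction}, Bull. London Math. Soc. \textbf{35} (2003), 23--29.

\end{thebibliography}

\end{document}
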